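\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\chl}{\chi_\ell}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title{Lower and Upper Bounds for Partial List Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15}

\begin{abstract}
Let $G$ be an $s$-choosable graph on $n$ vertices, with a list of $t$
colors at each vertex. Albertson, Grossman, and Haas conjectured that
$\frac{tn}{s}$ vertices can be colored, and Chappell proved
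$\frac67$ of this. Noel recently disproved the conjecture for $s=3$,
$t=2$. We improve the lower bounds of Chappell and of Haas, Hanson, and
MacGillivray whenever $t$ does not divide $s$, and we replace $\frac67$
by $0.87$ for large $s$. We then show that the conjecture is not even
asymptotically true: as $s\to\infty$ and $t/s\to v>0$, it fails by a
constant factor unless $1/v$ is an integer. As a corollary, there are
graphs of arbitrarily large list-chromatic number whose paint number is
larger by a constant factor.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let each vertex $u$ of an $n$-vertex graph $G$ have a list $L(u)$ of
colors. A \emph{partial coloring} gives some of the vertices colors from
their lists, with no two adjacent vertices colored alike. The graph is
\emph{$s$-choosable} if all its vertices can be colored whenever the
lists have size $s$, and the least such $s$ is the \emph{list-chromatic
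number} $\chl$. These notions are due to Vizing~\cite{Viz} and to
Erd\H os, Rubin, and Taylor~\cite{ERT}.

Write $\lm_t$ for the largest number of vertices that can always be
colored from lists of size $t$. For $s\ge t\ge1$, set
\[
\rho(s,t):=\inf\left\{\lm_t/n : \text{$G$ is $s$-choosable}\right\}.
\]
The graph $K_s$ shows that $\rho(s,t)\le t/s$. Requiring $\chl=s$ does
not change the infimum, since we may add one $K_s$ to many disjoint
copies of $G$.

\begin{conjecture}[Albertson, Grossman, \& Haas \cite{AGH}]\label{J:agh}
For all $s\ge t\ge 1$, $\rho(s,t)=t/s$.
\end{conjecture}

Extending a method of~\cite{AGH}, Chappell~\cite{Cha} proved for $s>t$
that $\rho(s,t)\ge q_{s,t}>\frac67\cdot\frac ts$, where $q_{s,t}$ is the
root in $(0,1)$ of
\[
1-x=\left[1-\frac{1-x}{s-t}\right]^t.
\]
Haas, Hanson, and MacGillivray~\cite{HHM} proved that
$\rho(s,t)\ge1/\lceil s/t\rceil$. Thus the conjecture holds when
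$t\mid s$; see also Haxell and Szaniszl\'o~\cite{HS}. Further partial
results appear in~\cite{Ira,JMR}. In 2026, Noel~\cite{Noe} disproved the
conjecture with a $14$-vertex graph showing that
$\rho(3,2)\le\frac9{14}$.

We will show that neither of the two lower bounds is attained when
$t\nmid s$. By combining several colorings of $G$, where Chappell uses
one, we obtain $\rho(s,t)>0.87\cdot\frac ts$ for large $s$. One would
like to replace $0.87$ by $1-o(1)$, and a single small counterexample
does not rule this out. We prove that it is impossible. If $s\to\infty$
and $t/s\to v>0$, then $\rho(s,t)\to v$ if and only if $1/v$ is an
integer.

\section{The Results}\label{S:results}

Let $s=kt+r$, with $k\ge1$ and $0<r<t$. In the proofs of the lower
bounds, $G$ is $s$-choosable, $L$ assigns lists of size $t$, and $\lm$
is the largest fraction of the vertices that can be colored from $L$.

We will replace each color by several \emph{copies}, and find a proper
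coloring $\varphi$ from the enlarged lists. To \emph{read} a color $c$
from $\varphi$ is to choose a copy of $c$ uniformly at random and offer
$c$ to the vertices that have this copy. These vertices form an
independent set. So we may read different colors from different
colorings, independently, and let each vertex accept one of its offers.

Define
\[
f(x):=1-x-\left[1-\frac{1-kx}{r}\right]^t.
\]
This function decreases on $[0,1/k]$ from a positive value to a negative
one. Let $q^*_{s,t}$ be its root there. When $k=1$, it equals $q_{s,t}$.

\begin{theorem}\label{T:strict}
If $s>t$ and $t\nmid s$, then $\rho(s,t)>q^*_{s,t}\ge q_{s,t}$.
\end{theorem}

The weak inequality $\rho\ge q^*$ is Chappell's argument run with copies
of colors, and we claim no novelty for it.

\begin{proof}
Let $q=q^*_{s,t}$ and $p=(1-kq)/r$, so that $1-(1-p)^t=q$. Give each
vertex $k$ copies of each color in its list, together with $r$ new
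colors common to all vertices. Let $\varphi$ be a coloring from these
lists. Let $I_1,\dots,I_r$ be the classes of the new colors, and let $H$
be the set of remaining vertices.

Independently for each color, read it from $\varphi$ with probability
$kq$, and \emph{send} it to each $I_i$ with probability $p$. A vertex of
$I_i$ takes a uniformly random color among those of its list that were
sent to $I_i$, if there are any. Every vertex is colored with
probability $q$.

By a theorem of Alon~\cite{Alo}, the average degree of an $s$-choosable
graph is at most some $D=D(s)$. Since $p<1/r$, we can fix $\delta>0$
with
\[
(1-\delta)\left(1-(1-1/r)^t\right)>q+\delta.
\]
If $|H|\le\delta n$, then we instead send every color to a uniformly
random $I_i$, and obtain $\lm>q+\delta$.

Otherwise, at least $\delta n/2$ vertices of $H$ have degree at most
$\Delta=2D/\delta$. For each color $c$ sent to $I_1$, choose a random
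copy of $c$. Give $c$ also to each vertex that has this copy and has no
neighbor in $I_1$ that took $c$. Consider $u\in H$ of degree at most
$\Delta$, with $\varphi(u)$ a copy of $c$. As $t\ge2$, we can fix a color
other than $c$ in the list of each neighbor of $u$ in $I_1$. With
probability at least $p^{\Delta+1}t^{-\Delta}/k$, these colors and $c$
are all sent to $I_1$, each such neighbor takes its fixed color, and the
copy $\varphi(u)$ is chosen. Then $u$ is newly colored. In both cases,
$\lm-q$ is at least a positive number depending only on $s$ and $t$.

Finally, let $q_0=q_{s,t}$ and $p_0=(1-q_0)/(s-t)$. Then
$q_0=1-(1-p_0)^t\le tp_0$, and so $1=q_0+(s-t)p_0\ge kq_0+rp_0$. Hence
$f(q_0)\ge0$, and $q_0\le q$.
\end{proof}

The next bound uses two colorings. For a set $A$ of colors, let $L_A(u)$
consist of $k+1$ copies of each color of $L(u)\cap A$ and $k$ copies of
each color of $L(u)\setminus A$.

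\begin{theorem}\label{T:two}
If $\frac12\le\theta\le1$, then
\[
\rho(s,t)\ge\Pr\bigl(\Bin(t,\theta)\ge r\bigr)\cdot
\frac{k+\theta}{k^2+(2k+1)\theta}.
\]
In particular, $\rho(s,t)>1/\lceil s/t\rceil$ whenever $s>t$ and
$t\nmid s$.
\end{theorem}

\begin{proof}
For each $A$, fix a coloring $\varphi_A$, from the lists $L_A$, of the
vertices with $|L(u)\cap A|\ge r$. Independently, put each color in $A$
only or in $A'$ only, with probability $1-\theta$ each, and otherwise in
both. Let $x$ be the expected fraction of vertices to which $\varphi_A$
gives a copy of a color in $A$. Let $y$ be the expected fraction to which
it gives a copy of another color. Then $x+y=\Pr(\Bin(t,\theta)\ge r)$.

Reading every color from $\varphi_A$ gives
$\lm\ge\frac{x}{k+1}+\frac yk$.

Now read the colors of $A$ from $\varphi_A$, and the others from
$\varphi_{A'}$. Given $A'$, each color of $A'$ lies outside $A$ with
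probability $(1-\theta)/\theta$. Given $A$ and $A'$, each vertex misses
an offer from $\varphi_A$ with probability at least $\frac k{k+1}$.
Therefore
\[
\lm\ge\frac x{k+1}+\frac k{k+1}\cdot\frac{1-\theta}{\theta}\cdot
\frac x{k+1}=\frac{(k+\theta)x}{(k+1)^2\theta}.
\]
The two inequalities give
\[
x+y\le k\lm+\frac x{k+1}\le k\lm+\frac{(k+1)\theta}{k+\theta}\,\lm,
\]
which is the stated bound.

For $\theta=1-\eps$, the probability is $1-O(\eps^2)$, because $r<t$.
The other factor is $\frac1{k+1}+\frac{k\eps}{(k+1)^3}+O(\eps^2)$. So the
bound exceeds $\frac1{k+1}$ for small $\eps>0$.
\end{proof}

The gain is much larger when $s$ is large.

\begin{theorem}\label{T:asym}
Let $s\to\infty$, with $t<s<2t$ and $t/s\to v<1$. Then
\[
\liminf\rho(s,t)\ge
\begin{cases}
\dfrac1{3-2v},&\text{if $\frac12\le v\le\frac34$;}\\[2ex]
1-\dfrac1{4v},&\text{if $\frac34\le v<1$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
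Here $k=1$ and $r/t\to\theta_0:=1/v-1$. The two bounds are
$\frac{1+\theta_0}{1+3\theta_0}$ and $\frac{3-\theta_0}4$. If
$\theta_0\ge\frac12$, apply Theorem~\ref{T:two} with $\theta$ slightly
larger than $\theta_0$, or with $\theta=1$ if $\theta_0=1$.

Otherwise, fix $\theta\in(\theta_0,\frac12)$, and let
$R=\lfloor\sqrt t\rfloor$. For each $A$, color the vertices with
$|L(u)\cap A|\ge r+2R$ from the lists $L_A$ a total of $R$ times. After
each coloring, delete from each list all copies of the color that its
vertex just used. The lists stay large enough, and we obtain colorings
$\varphi_A^1,\dots,\varphi_A^R$ in which each of these vertices uses $R$
distinct original colors. Let $y_A(u)$ be the fraction of those colors
that lie outside $A$. For the other vertices, set $y_A(u)=0$.

Independently, put each color in $A$ with probability $\theta$, in $A'$
with probability $\theta$, and otherwise in neither. Any given vertex is
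omitted from the colorings for $A$ or $A'$ with probability $o(1)$. Let
$y$ be the mean of $y_A(u)$ over $A$ and $u$; it is also the mean of
$y_{A'}(u)$. Choose $i,i'\in\{1,\dots,R\}$ uniformly and independently.
Reading every color from $\varphi^i_A$ gives
\begin{equation}\label{E:one}
\lm\ge\tfrac12(1+y)-o(1).
\end{equation}

Now read the colors of $A'$ from $\varphi^{i'}_{A'}$, and all others from
$\varphi^i_A$. Given $A$, the colors outside $A$ avoid $A'$
independently, with probability $\gamma=\frac{1-2\theta}{1-\theta}$.
Consider a vertex $u$ that is not omitted. Its $R$ colors are distinct.
So, given $A$ and $A'$, it has an offer from $\varphi^i_A$ with
probability $\frac12(1-y_A)+\gamma y_A$, up to an error of mean square at
most $1/R$. Independently, it has an offer from $\varphi_{A'}^{i'}$ with
probability $\frac12(1-y_{A'})$. Thus
\[
1-\lm\le\tfrac14\,
\E\bigl[(1+(1-2\gamma)y_A)(1+y_{A'})\bigr]+o(1).
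\]
If $\theta\ge\frac13$, then $\gamma\le\frac12$, and we use
$y_Ay_{A'}\le y_A$. If $\theta<\frac13$, we use $y_Ay_{A'}\ge0$. We
obtain $1-\lm\le\frac14(1+ay)+o(1)$, where $a=3-4\gamma$ and
$a=2-2\gamma$, respectively. Since $a>0$, \eqref{E:one} gives
$\lm\ge\frac{3+a}{4+2a}-o(1)$. This fraction is
$\frac{1+\theta}{1+3\theta}$ in the first case and $\frac{3-\theta}4$ in
the second. Let $\theta$ decrease to $\theta_0$.
\end{proof}

At $v=\frac35,\frac23,\frac34$, the limit of $q_{s,t}$ is about $0.516$,
$0.574$, $0.650$. Theorem~\ref{T:asym} gives $\frac59$, $\frac35$,
$\frac23$.

\begin{corollary}\label{C:87}
If $s$ is sufficiently large, then $\rho(s,t)>0.87\cdot\frac ts$ for all
$t\le s$.
\end{corollary}

\begin{proof}
We may assume that $t\nmid s$. Let $v=t/s$ and $c=0.87$.

Suppose $k\ge2$, and take $q,p$ as in the proof of
Theorem~\ref{T:strict}. Then $q\le\frac12$, so $pt\le-\ln(1-q)<1.4q$.
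Hence $1=kq+rp<q(k+1.4r/t)$, and
\[
\frac qv>\frac{k+r/t}{k+1.4r/t}\ge\frac3{3.4}>c.
\]

Suppose $v\ge0.78$. As in~\cite{Cha}, $q_{s,t}>cv$ follows from the
positivity of
\[
g(v):=\ln(1-cv)+\frac{v(1-cv)}{1-v}.
\]
We have $g(0.78)>0.004$, and
$g'(v)=\frac{1-c}{(1-v)^2}-\frac{c^2v}{1-cv}$. The derivative is
positive, since for $y=1-v\le0.22$,
\[
(1-c)(1-cv)=0.0169+0.1131y>0.167y>c^2vy^2.
\]

For $\frac12\le v\le0.78$, by compactness it suffices to check that the
bounds of Theorem~\ref{T:asym} exceed $cv$. The first is at least
$\frac89v$. For the second, $1-\frac1{4v}-cv$ is concave, and it is
positive at $0.75$ and at $0.78$.
\end{proof}

\begin{remark}
Chappell computed $\inf q_{s,t}/(t/s)$ to be about $0.85988$; taking
$t/s=\frac23$ and $s$ large confirms that it is below $0.87$.
Corollary~\ref{C:87} leaves out finitely many pairs $(s,t)$. Applying
Theorem~\ref{T:strict} to those with $t\nmid s$, we see that the best
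constant valid for \emph{all} $s$ and $t$ is strictly larger than
Chappell's infimum.
\end{remark}

Next we show that the constant cannot tend to $1$.

\begin{theorem}\label{T:upper}
Let $0<v<1$, and suppose $1/v$ is not an integer. There is $\eps(v)>0$
such that, if $s\to\infty$ and $t/s\to v$, then
\[
\limsup\rho(s,t)\le v-\eps(v).
\]
\end{theorem}

The proof is in Section~\ref{S:constr}. The hypothesis is needed. If
$t/s\to1/j$ for an integer $j$, then either $\lceil s/t\rceil=j$, or
$k=j$ and $r/t\to0$. The bound of~\cite{HHM} in the first case, and
$q^*_{s,t}$ in the second, show that $\rho(s,t)\to1/j$.

Theorem~\ref{T:upper} separates list coloring from its on-line
version~\cite{Sch,Zhu}. In each round of the painting game, Lister
presents a set of unpainted vertices, and Painter paints an independent
subset of it. A graph is \emph{$s$-paintable} if Painter can ensure that
every vertex is painted by the $s$th time it is presented. The least such
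$s$ is the \emph{paint number}. Duraj, Gutowski, and Kozik~\cite{DGK}
showed that on $K_{N,N}$ it exceeds $\chl$ by $\Theta(\log\chl)$.

\begin{corollary}\label{C:paint}
There is $c>0$ such that, for every large $s$, some graph with $\chl=s$
has paint number at least $(1+c)s$.
\end{corollary}

This follows from Theorem~\ref{T:upper} with $v=\frac23$ and the next
lemma, by which Conjecture~\ref{J:agh} is asymptotically true for
paintable graphs.

\begin{lemma}
If $G$ is $s$-paintable and $t\le s$, then $\lm_t\ge(t/s-o(1))n$ as
$s\to\infty$.
\end{lemma}

\begin{proof}
Let $w=t/s-s^{-1/3}$, which we may assume is positive. Take the colors in
turn. For the color $c$, present the unpainted vertices whose lists
contain $c$. After Painter replies, toss a coin that shows heads with
probability $w$. On heads, give $c$ to the set just painted and go to the
next color. On tails, leave that set uncolored and repeat with $c$.

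With probability $\Pr(\Bin(s-1,w)<t)=1-o(1)$, at least $s$ rounds are
devoted to the colors of a given vertex, and then the vertex is painted.
The coin tossed in the round in which it is painted shows heads with
probability $w$.
\end{proof}

\begin{remark}
We have not determined $\rho(s,t)$ for any pair with $t\nmid s$, nor its
limit when $1/v$ is not an integer. The constant $\eps(v)$ is very small,
as is the gain over $q^*_{s,t}$ in Theorem~\ref{T:strict}. For $v$ above
roughly $0.78$, we have no asymptotic improvement on Chappell's bound.
\end{remark}

\section{The Construction}\label{S:constr}

We prove Theorem~\ref{T:upper}. For every coarse shape that lists of size
$s$ can have, we plant colorings in the graph. They are slightly biased,
so that one special assignment of shorter lists cannot obtain its
proportional share of any of them. Mixing different planted colorings
does not help, because their classes overlap; this is the principle of
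Feige's partition systems~\cite{Fei}. Random edges force each color class
to follow a single planted set, and an expander handles lists that
deviate from their coarse shape.

Let $k=\lfloor1/v\rfloor$, so that $kv<1<(k+1)v$. Fix $w',w$ with
$\frac1{k+1}<w'<w<v$, and let $\zeta=(1-kv)/3$. Fix an integer $K$ such
that $p:=1/K\le\zeta w(w-w')/2$, and set
\begin{gather*}
\eps_1=\frac{\zeta(v-w)}2,\qquad
\alpha=\frac{\zeta\eps_1}4,\qquad
\beta=\min\left\{\frac p4,\frac{\alpha v}{24}\right\},\\
\eps_2=\frac{\zeta\beta\eps_1}4,\qquad
\eta=\frac{\eps_2}{30},\qquad
\kappa=\frac23+4\eta.
\end{gather*}
From now on $s$ is large. Asymptotic notation refers to $s\to\infty$,
with constants depending only on $v$.

Let $P$ be a set of colors with $p|P|=(v+o(1))s$. Let
$B=\{1,\dots,K\}^P$, and for $b\in B$ let $L(b)=\{c\in P:b_c=1\}$. For a
uniformly random $b$, each color lies in $L(b)$ independently with
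probability $p$. Let $Q$ be a set of $s^3$ \emph{names}. A
\emph{pattern} is a map $T$ from $B$ to the $s$-element subsets of $Q$.
We begin by choosing the bias for each pattern.

\begin{lemma}\label{L:bias}
For every pattern $T$ there is $g_T\colon B\times Q\to[0,1/(\zeta s)]$,
with each $g_T(b,\cdot)$ a probability distribution on $T(b)$, such that
for every injection $\sigma$ from a subset $P'$ of $P$ to $Q$,
\[
\E_b\sum_{c\in L(b)\cap P'}g_T(b,\sigma(c))\le v-\eps_1.
\]
\end{lemma}

\begin{proof}
The admissible functions $g$ form a compact convex set. By the minimax
theorem, it suffices to find a suitable $g$ for each probability
distribution on the maps $\sigma$. Let $A(c,x)=\Pr(\sigma(c)=x)$. The
row and column sums of $A$ are at most $1$. Put
$F_x(b)=\sum_{c\in L(b)}A(c,x)$. We must bound
$\E_b\sum_xg(b,x)F_x(b)$.

Call $x$ \emph{heavy} at $b$ if $F_x(b)\ge w$. Each $c$ has
$A(c,x)\ge w'$ for at most $k$ names $x$, and this accounts for at most
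$k|L(b)|$ heavy names. Any other heavy name satisfies
\[
\sum_{\substack{c,c'\in L(b)\\ c\ne c'}}A(c,x)A(c',x)\ge w(w-w').
\]
The left side has expectation at most $p^2\sum_cA(c,x)$. So the expected
number of heavy names is at most
\[
kp|P|+\frac{p^2|P|}{w(w-w')}\le(1-2\zeta)s.
\]
By Markov's inequality, with probability at least $\zeta$ there are at
most $(1-\zeta)s$ heavy names.

For such $b$, let $g(b,\cdot)$ be uniform on the names of $T(b)$ that are
not heavy. Then $\sum_xg(b,x)F_x(b)\le w$. For other $b$, let
$g(b,\cdot)$ be uniform on $T(b)$, so that the sum is at most
$|L(b)|/s$. Since $\E\bigl||L(b)|/s-v\bigr|=o(1)$, the mean of the sum is
at most $v-\zeta(v-w)+o(1)$.
\end{proof}

For $x\in T(b)$, define
\[
h_T(b,x):=\frac{1-\zeta\beta}s+\zeta\beta\,g_T(b,x),
\]
and let $h_T(b,x)=0$ otherwise. Each $h_T(b,\cdot)$ is a probability
distribution with values at most $(1+\beta)/s\le2/s$. Let $J$ be a set
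of \emph{blocks}, consisting of $N$ blocks for each pattern; we choose
$N$ below. Write $h_j=h_T$ if the block $j$ belongs to $T$. For
$Z\subseteq J\times Q$, define
\[
\Phi_b(Z):=1-\prod_{j\in J}
\Bigl(1-\tfrac13\sum_{x:\,(j,x)\in Z}h_j(b,x)\Bigr).
\]

\begin{lemma}\label{L:share}
For every map $\psi\colon P\to J\times Q$, we have
$\E_b\,\Phi_b(\psi(L(b)))\le(v-\eps_2)/3$.
\end{lemma}

\begin{proof}
Suppose first that no block receives more than $(1-\alpha)|P|$ colors.
Then the blocks can be split into two groups, receiving sets $P_1,P_2$
of at least $\alpha|P|/2$ colors each. Let
$Y_i=(1+\beta)|L(b)\cap P_i|/s$. With probability $1-o(1)$, both $Y_i$
equal $(1+\beta)v|P_i|/|P|+o(1)$. In that case,
\begin{align*}
3\Phi_b(\psi(L(b)))&\le Y_1+Y_2-Y_1Y_2/3\\
&\le(1+\beta)v-\alpha v^2/12+o(1)\le v-\beta v+o(1).
\end{align*}
This suffices, as $\beta v>\eps_2$.

Now suppose that a block $j$ receives more than $(1-\alpha)|P|$ colors.
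We bound $3\Phi_b(Z)$ by $\sum_{(j',x)\in Z}h_{j'}(b,x)$, and consider
the contributions to the expectation of this sum.

If $a\ge2$ colors are mapped to $(j,x)$, then one of them lies in $L(b)$
with probability $1-(1-p)^a\le ap(1-p/2)$. As
$(1+\beta)(1-p/2)\le1-\beta$, they contribute at most
$(1-\zeta\beta)p/s$ each. On the other colors mapped to block $j$, the
map $\psi$ is injective. By Lemma~\ref{L:bias}, they contribute at most
$(1-\zeta\beta)p/s$ each, plus $\zeta\beta(v-\eps_1)$ in total. The
colors mapped to other blocks contribute at most $(1+\beta)p/s$ each.
Altogether we have at most
\[
(1-\zeta\beta)v+\zeta\beta(v-\eps_1)+2\beta\alpha v+o(1)
\le v-2\eps_2+o(1).\qedhere
\]
\end{proof}

We now build the graph. Let $M=\lceil s^{1/5}\rceil$. Marcus, Spielman,
and Srivastava~\cite{MSS} proved that there are arbitrarily large
$M$-regular bipartite graphs $\Gamma$ with second largest eigenvalue at
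most $2\sqrt{M-1}$. Call the two sides of $\Gamma$ \emph{points} and
\emph{lines}, and let each have size $m$. If a function from the points
to $[0,1]$ has mean $a$, then its averages over lines have variance at
most $4a/M$. Hence
\begin{equation}\label{E:mix}
\text{its average exceeds $a+\eta$ on at most $\frac{4am}{\eta^2M}$ lines.}
\end{equation}

Take one copy of $\Gamma$ for each $b\in B$, called the \emph{fiber}
over $b$. The vertices of $G$ are the $n=m|B|$ points. Join any two
points on a common line by a \emph{line edge}.

For each block $j$, independently, perform the following experiment in
each fiber $b$. All choices are independent.
\begin{itemize}
\item For each name $x$, each line receives a Poisson number of
\emph{special tokens} named $x$, with mean $h_j(b,x)/4$. It also receives
a Poisson number of \emph{ordinary tokens} named $x$, with mean
$\kappa/s-h_j(b,x)/4$.
\item Each point takes a duplicate of every token on its $M$ lines.
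\item With probability $\frac13$, a point makes a \emph{proposal}, which
is a name drawn from $h_j(b,\cdot)$. If it does so and has a special
token, then it chooses one of its special tokens uniformly and renames it
with the proposed name.
\end{itemize}
Given the number of special tokens at a point, their names are
independent samples from $h_j(b,\cdot)$. So the renaming does not change
the distribution of the tokens at that point.

For $i=(j,x)$, let the \emph{container} $C_i$ be the set of points that
end with a token named $x$ in block $j$. The \emph{type} of a point is
the vector in $\cZ=\{0,1\}^{J\times Q}$ recording which containers it
lies in. By the preceding paragraph, each type has the product
distribution $\nu$ in which every coordinate is $1$ with probability
\[
\pi:=1-e^{-\kappa M/s}=\Theta(M/s).
\]

Let $Y_j(u)$ record the choices made for block $j$ within distance $3$ of
the point $u$ in its copy of $\Gamma$. For the $N$ blocks of a pattern
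$T$, the $Y_j(u)$ are independent samples from one distribution on a
countable set. Let $\Delta(u,T)$ be the total variation distance between
this distribution and the empirical distribution of the samples.

\begin{lemma}\label{L:tokens}
If $N$ is large in terms of $s$ and $P$, and $m$ is large in terms of
these and $N$, then some outcome has the following properties.
\begin{enumerate}
\item[(a)] Each $z\in\cZ$ is the type of $(1\pm1/s)\nu(z)n$ points.
\item[(b)] For each $(j,x)$, at most $(\kappa/s+s^{-2})m$ lines of each
fiber have a token named $x$ in block $j$.
\item[(c)] For each $b$ and each $Z\subseteq J\times Q$, at most
$(\Phi_b(Z)+1/s)m$ points of fiber $b$ propose $x$ in block $j$ for some
$(j,x)\in Z$.
\item[(d)] For each pattern $T$, $\sum_u\Delta(u,T)\le n/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of patterns, and the number of possible distributions of
$Y_j(u)$ up to relabeling, are bounded independently of $N$ and $m$. So
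for large $N$ we have $\E\sum_T\Delta(u,T)\le1/(2M)$ for every $u$. Then
(d) holds with probability at least $\frac12$. Points with no common line
have independent types. So for fixed $N$, Chebyshev's inequality shows
that (a)--(c) hold with probability tending to $1$ as $m\to\infty$.
\end{proof}

Fix such an outcome. The remaining edges of $G$ will join points that
share no container. Let $\Lambda$ be the distribution on $\cZ\times\cZ$
in which, independently in each coordinate, we see $(1,0)$ and $(0,1)$
with probability $\pi$ each, and $(0,0)$ otherwise. Both marginals are
$\nu$. Define $\cE(f,g):=\E_\Lambda[f(z)g(z')]$. The functions
$\chi_i=(z_i-\pi)/\sqrt{\pi(1-\pi)}$ and their products form an
orthonormal basis for $\nu$. In this basis, with $\tau=\pi/(1-\pi)$,
\begin{equation}\label{E:four}
\cE(f,g)=\sum_{S\subseteq J\times Q}(-\tau)^{|S|}\hat f(S)\hat g(S).
\end{equation}

Let $\mu=\eta/|P|=\Theta(1/s)$. Part (b) of the next lemma is in the
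spirit of the structure theorems for independent sets in product
graphs~\cite{ADFS} and for intersecting families~\cite{DF}. It is
essential that its bound does not depend on the number of coordinates.

\begin{lemma}\label{L:fourier}
Let $f\colon\cZ\to[0,1]$ have mean $a$.
\begin{enumerate}
\item[(a)] $\cE(f,f)\le a^{1.9}$.
\item[(b)] If $\mu/2\le a\le2\mu$, then there is a coordinate $i$ with
the following property. If $g\colon\cZ\to[0,1]$ has mean at least
$\mu/2$ and vanishes where $z_i=1$, then
\[
\max\{\cE(f,f),\cE(f,g)\}=\Omega(s^{-2}M^{-1/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The hypercontractivity theorem~\cite[Ch.~10]{ODo} states that, for
$\pi\le\frac12$, $q>2$, and $0\le\tau\le\pi^{1-2/q}/(q-1)$,
\[
\sum_S\tau^{|S|}\hat f(S)^2\le\|f\|_{q/(q-1)}^2.
\]
Taking $q=20$ gives (a).

For (b), we may assume that $\cE(f,f)<a^2/4$. Let $W=\sum_i\hat f(i)^2$.
By \eqref{E:four}, $\cE(f,f)\ge a^2-\tau W-\tau^3a$. As $\tau^3=o(a)$, we
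have $W\ge a^2/(2\tau)=\Omega(1/(sM))$.

Choose $i$ to maximize $\omega=|\hat f(i)|$, and let
$F=\sum_{i'}\hat f(i')\chi_{i'}$. Since $\E\chi_{i'}^4\le1/\pi$,
H\"older's inequality gives
\[
W^4=(\E fF)^4\le a^3\,\E F^4\le a^3\left(3W^2+W\omega^2/\pi\right).
\]
Now $a^3=o(W^2)$, so $\omega^2\ge\pi W^3/(2a^3)=\Omega(1/(sM^2))$. Thus
\[
|\E[fz_i]-\pi a|=\omega\sqrt{\pi(1-\pi)}=\Omega(s^{-1}M^{-1/2}).
\]
The term $\pi a$ is of smaller order, so
$\E[fz_i]=\Omega(s^{-1}M^{-1/2})$.

The restriction of $f$ to $z_i=1$ therefore has mean
$a_1=\Omega(M^{-3/2})$. The restriction of $g$ to $z_i=0$ has mean
$a_0=\Omega(1/s)$. Applying \eqref{E:four} and the Cauchy--Schwarz
inequality in the other coordinates, we get
\[
\cE(f,g)\ge\pi\left(a_1a_0-\tau\sqrt{a_1a_0}\right).
\]
Since $M^{7/2}=o(s)$, we have $\tau^2=o(a_1a_0)$, and (b) follows.
\end{proof}

Set
\[
d=sM^{0.6},\qquad D=sM^{-0.1},\qquad\delta=M^{-0.9}.
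\]
Independently for each pair of points, of types $z$ and $z'$, add a
\emph{random edge} with probability
\[
\frac dn\cdot\frac{\Lambda(z,z')}{\nu(z)\nu(z')}.
\]
This is at most $1$ when $m$ is large. No random edge lies inside a
container. This completes the definition of $G$.

\begin{lemma}\label{L:edges}
For large $m$, the following hold with positive probability.
\begin{enumerate}
\item[(a)] For each independent set $I$ of $G$, there is a container
$C_i$ with $|I\setminus C_i|\le\mu n$.
\item[(b)] Each set $S$ of at most $\delta n$ vertices spans at most
$D|S|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $S$ of vertices, let $f_S(z)$ be the fraction of the points of
type $z$ that lie in $S$. By Lemma~\ref{L:tokens}(a), $f_S$ has mean
$(1+o(1))|S|/n$. Also, the expected number of random edges in $S$ is
$(\frac12+o(1))\,dn\,\cE(f_S,f_S)$, less a diagonal term that is bounded
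independently of $n$.

Suppose $I$ violates (a). Choose $S_1\subseteq I$ of size
$\lceil\mu n\rceil$. Apply Lemma~\ref{L:fourier}(b) to $f_{S_1}$ to get
$i$, and choose $S_2\subseteq I\setminus C_i$ of the same size. Then
$S=S_1\cup S_2$ is independent, and
$\cE(f_S,f_S)=\Omega(s^{-2}M^{-1/2})$. A given set satisfying this
estimate spans no random edge with probability at most
$\exp(-\Omega(nM^{0.1}/s))$. There are only $\exp(O(n\ln s/s))$ sets of
size at most $2\lceil\mu n\rceil$. So (a) fails with probability $o(1)$.

For (b), the line edges have maximum degree less than $M^2\le D$, so
at most $D|S|/2$ of them lie in $S$. Let $|S|=xn$, with $0<x\le\delta$.
By Lemma~\ref{L:fourier}(a), the expected number of random edges in $S$
is at most $dnx^{1.9}$. Since $d/D=M^{0.7}\le x^{-7/9}$, the probability
that there are $D|S|/2$ or more is at most
\[
\left(2e\,dx^{0.9}/D\right)^{D|S|/2}\le x^{D|S|/20}.
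\]
There are at most $(e/x)^{|S|}$ sets of this size. So (b) fails with
probability at most $\sum_{l\ge1}\delta^l=o(1)$.
\end{proof}

Fix such a graph $G$. We show that it is nearly $s$-choosable, first by
coloring most of its vertices.

\begin{lemma}\label{L:most}
If each vertex $u$ has a list $L'(u)$ of $s$ names, then all but $O(n/M)$
vertices can be colored from these lists.
\end{lemma}

\begin{proof}
In the fiber over $b$, let $W_x$ be the set of points whose lists contain
$x$, and let $\phi_x=|W_x|/m$. Thus $\sum_x\phi_x=s$. Let $T(b)$ consist
of $s$ names with the largest $\phi_x$. This defines a pattern $T$.

We will use a single block $j$ of $T$, and give the name $x$ only to
points of $C_{(j,x)}$. Then only line edges can cause conflicts. For each
point $u$ we define a \emph{failure} event, determined by $Y_j(u)$ once
the lists are given, such that all points that do not fail can be
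colored. We show that a fresh run of the experiment, independent of the
lists, has $O(n/M)$ failures in expectation. By
Lemma~\ref{L:tokens}(d), the average number of failures over the $N$
actual blocks of $T$ is then also $O(n/M)$, which proves the lemma.

Work in one fiber. Let $\xi_u=|T(b)\setminus L'(u)|/s$, and let $\xi$ be
the mean of $\xi_u$. The mean of $\phi_x$ over $T(b)$ is $1-\xi$, so its
mean over any list is at most $1-\xi$. Define
\[
a_x:=\tfrac23(\phi_x+\xi)+3\eta.
\]
By convexity, for every $u$,
\begin{equation}\label{E:conv}
\sum_{x\in L'(u)}\frac1{a_x}\ge\frac s{2/3+3\eta}.
\end{equation}

A point \emph{fails} if it has no special token, which has probability
$e^{-M/4}$. Otherwise, if it proposes a name in its list, it takes that
name. Let $U$ be the set of points that do not propose a name in their
lists. Points lie in $U$ independently of each other and of the tokens on
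the lines, and
\[
\Pr(u\in U)\le\tfrac23+\tfrac23\xi_u.
\]

Call a pair $(\ell,x)$, consisting of a line and a name, \emph{crowded}
if $|\ell\cap U\cap W_x|>a_xM$. Call it a \emph{slot} if it is not
crowded and $\ell$ has a token named $x$. Link the slot $(\ell,x)$ to
each point of $\ell\cap U\cap W_x\cap C_{(j,x)}$, with weight
$1/(a_xM)$. The total weight at each slot is at most $1$. A point of $U$
\emph{fails} if the total weight at it is less than $1$. By Hall's
theorem, the other points of $U$ can be matched to distinct slots. Each
takes the name of its slot.

To estimate the weight at $u$, let $X_u$ be the sum of $1/(a_xM)$ over
the pairs $(\ell,x)$ such that $u\in\ell$, $x\in L'(u)$, and $\ell$ has a
token named $x$. Let $X'_u$ be the part of this sum coming from crowded
pairs. Renaming removes at most one link at $u$, so the weight at a point
$u\in U$ is at least $X_u-X'_u-1/(3\eta M)$. By \eqref{E:conv},
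\[
\E X_u\ge\frac{s(1-e^{-\kappa/s})}{2/3+3\eta}\ge1+\eta,
\]
and $X_u$ has variance $O(1/M)$. So $X_u\ge1+2\eta/3$ with probability
$1-O(1/M)$.

There are $mMs$ triples $(\ell,u,x)$ with $u\in\ell$ and $x\in L'(u)$. By
\eqref{E:mix} and $\sum_x\phi_x=s$, all but an $O(1/M)$ fraction of them
satisfy both
\[
|\ell\cap W_x|\le(\phi_x+\eta)M\qquad\text{and}\qquad
\sum_{u'\in\ell}\xi_{u'}\le(\xi+\eta)M.
\]
For these triples, $\E|\ell\cap U\cap W_x|\le(a_x-\eta)M$. By Hoeffding's
inequality, $(\ell,x)$ is then crowded with probability at most
$e^{-2\eta^2M}$. Crowding is independent of the tokens on the lines, so
$\sum_u\E X'_u=O(m/M)$. By Markov's inequality, the expected number of
points with $X'_u>\eta/3$ is $O(m/M)$. Hence the expected number of
failures of this kind is $O(m/M)$.

It remains to remove conflicts. A \emph{source} of $x$ is a line with a
token named $x$, or a point proposing $x$. Lines and points are sources
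of $x$ independently, each with probability at most $1/s$. If two
collinear points take the same name, then they take it from different
sources. So let $u$ \emph{fail} also if some $x\in L'(u)$ has two
distinct sources, one within distance $1$ of $u$ in $\Gamma$ and one
within distance $3$. This has probability
$O(s\cdot M^4/s^2)=O(1/M)$. After all failing points are uncolored, the
coloring is proper.
\end{proof}

\begin{lemma}\label{L:choose}
The graph $G$ is $\lfloor s+s^{0.99}\rfloor$-choosable.
\end{lemma}

\begin{proof}
Let lists of this size be given. Independently, \emph{reserve} each color
with probability $s^{-0.015}$, and otherwise give it a uniformly random
name in $Q$. Call a vertex \emph{bad} if its list has at most $5D$
reserved colors or fewer than $s+3D$ distinct names. We have
$D\le s^{0.98}$ and $|Q|=s^3$. So Chernoff's bound, together with a union
bound for repeated names, shows that a vertex is bad with probability
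$O(1/s)$. Fix an outcome in which the set $S_0$ of bad vertices has size
at most $\delta n/2$.

Starting from $S_0$, repeatedly add a vertex with at least $3D$ neighbors
in the current set. If $S_0$ is empty, nothing is added. Otherwise fewer
than $|S_0|$ vertices are added, or some set of size $2|S_0|$ would span
$3D|S_0|$ edges, contrary to Lemma~\ref{L:edges}(b). So the final set $S$
has at most $\delta n$ vertices. By the same lemma, every set of at most
$\delta n$ vertices induces a $2D$-degenerate graph. Color $S$ greedily.

From the list of each other vertex, delete the colors of its neighbors in
$S$. At least $s$ names and more than $2D$ reserved colors remain. Apply
Lemma~\ref{L:most} to these names, using arbitrary lists on $S$. This
colors all but $O(n/M)$ of the vertices outside $S$ with unreserved
colors. At most $\delta n$ vertices are left, and we color them greedily
with reserved colors.
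\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Give each point of the fiber over $b$ the list $L(b)$, and consider any
partial coloring. By Lemma~\ref{L:edges}(a), there is
$\psi\colon P\to J\times Q$ such that at most $\mu n$ vertices of each
color $c$ lie outside $C_{\psi(c)}$. There are at most $|P|\mu n=\eta n$
such vertices in all.

Let $u$ be any other colored vertex, with color $c$, and let
$\psi(c)=(j,x)$. In block $j$, either $u$ lies on a line with a token
named $x$, or $u$ proposes $x$. A line is a clique, so it has at most one
vertex of color $c$. By Lemma~\ref{L:tokens}(b), the number of vertices
of the first kind is at most
\[
\E_b|L(b)|\cdot(\kappa/s+s^{-2})\,n=(\kappa v+o(1))n.
\]
By Lemmas~\ref{L:tokens}(c) and~\ref{L:share}, at most
$((v-\eps_2)/3+o(1))n$ are of the second kind. So the fraction of colored
vertices is at most
\[
\eta+\kappa v+\frac{v-\eps_2}3+o(1)\le v-\frac{\eps_2}6+o(1).
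\]

Now let $s'\to\infty$ and $t/s'\to v$. Carry out the construction with
$s=\lfloor s'-(s')^{0.99}\rfloor$ and $|P|=K\lceil t+t^{2/3}\rceil$. By
Lemma~\ref{L:choose}, $G$ is $s'$-choosable. By Chebyshev's inequality,
all but $o(n)$ vertices have at least $t$ colors in their lists. Shrink
these lists to size $t$, and give the other vertices arbitrary lists of
size $t$. We conclude that $\rho(s',t)\le v-\eps_2/6+o(1)$.
\end{proof}

\end{document}
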